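\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\title{Invariant measures from periodic orbits for the cubic Klein-Gordon equation in $3D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem stated by M.~Sy asserts that the cubic Klein-Gordon equation, on $\T^3$ or on a smooth bounded domain of $\R^3$, has an invariant probability measure on $H^2\times H^1$ under which the energy has an exponential moment and a density. We give a deterministic proof, for every admissible mass, on the torus, on balls and on spherical shells. On the torus it takes a few lines. On balls and shells it rests on the contraction principle. We do not prove the theorem on other domains. We also point out that the original argument does not exclude that its measure is the Dirac mass at zero, so that, to our knowledge, the case of a general domain is open.
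\end{abstract}
\paragraph{Classification:} 28D05, 35B10, 35B40, 35L71, 37K55.
\tableofcontents

\section{Introduction}
We study real solutions of the Klein-Gordon (KG) equation
\begin{equation}\label{KG}
\partial_t^2u+Au+u^3=0,\qquad A=-\Delta+m_0^2,\qquad (t,x)\in\R\times K.
\end{equation}
Here $K$ is either $\T^3$ or a smooth bounded domain of $\R^3$, in which case $u=0$ on $\partial K$. Let $(\lambda_j,e_j)_{j\ge0}$ be the eigenvalues, in increasing order, and the normalized eigenfunctions of $-\Delta$. We assume $m_0^2>-\lambda_0$, so that $A$ is positive. We write $H^m$ for the domain of $A^{m/2}$, with norm $\|u\|_m=\|A^{m/2}u\|$, where $\|\cdot\|$ is the $L^2$ norm. The space $\cH^{m,n}=H^m\times H^n$ carries the product Hilbert norm $\|\cdot\|_{m,n}$. The energy of $y=[u,v]$ is
\begin{equation*}
E(y)=\frac12\|y\|_{1,0}^2+\frac14\int_Ku^4dx.
\end{equation*}
It is classical that \eqref{KG} defines a continuous flow $\phi_t$ on $\cH^{1,0}$ which preserves $E$, the map $u\mapsto u^3$ being Lipschitz from bounded sets of $H^1$ to $L^2$.

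\subsection{Invariant measures for KG: three approaches}
\paragraph{Gibbs measures.}
One can give a meaning to $e^{-E(y)}dy$ through Galerkin approximations; see \cite{BT,BoBu} for radial waves in a ball. These measures live below the energy space.

\paragraph{Fluctuation-dissipation limits.}
One can add a damping of size $\alpha$ and a noise of size $\sqrt\alpha$, and let $\alpha\to0$ in the stationary measures \cite{Kuk,KS,Shi}. Sy \cite{Sy} applied this method to \eqref{KG} in order to reach $\cH^{2,1}$. His argument goes through the stochastic Cauchy problem, two modified energies, It\^o estimates, two compactness steps and a balance relation. We know of no other argument for his theorem.

\paragraph{Periodic orbits.}
A periodic orbit carries an invariant measure, and mixtures of invariant measures are invariant. This elementary observation is the route taken here. For the energy to have a density, the energies of the orbits must fill a set of positive Lebesgue measure.

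\subsection{Statement of the result and comments}
\begin{thm}\label{main}
Let $K$ be $\T^3$, a ball, or a spherical shell $\{a<|x|<b\}$ with $a>0$, and let $m_0^2>-\lambda_0$. There is a probability measure $\mu$ on $\cH^{1,0}$, invariant under $\phi_t$, such that:
\begin{itemize}
\item[(i)] $\mu(\cH^{2,1})=1$;
\item[(ii)] $0<\int\|y\|_{2,1}^2\,\mu(dy)<\infty$;
\item[(iii)] $\int e^{\sigma E(y)}\mu(dy)<\infty$ for every $\sigma>0$, so that $\|y\|_{1,0}$ has Gaussian tails;
\item[(iv)] the law of $E$ under $\mu$ has a bounded density with respect to the Lebesgue measure.
\end{itemize}
\end{thm}

\begin{rmq}
For our measure almost every solution is periodic. The recurrence property \cite[Corollary 1.3]{Sy} is therefore immediate.
\end{rmq}

The conclusions above contain those of \cite[Theorem 1.1]{Sy}, with the same range of masses. On balls and shells this range includes the wave equation and some negative values of $m_0^2$. However, the theorem of \cite{Sy} is stated for every smooth bounded domain, and \emph{we do not prove it in that generality}. On any domain the Dirac mass $\delta_0$ has all the required properties except two: the lower bound in (ii), and the absence of an atom at $E=0$. In Section \ref{gap} we explain why the argument of \cite{Sy} does not establish these two properties.

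The torus is settled in Section \ref{torus} by solutions which do not depend on $x$. The Dirichlet condition excludes them, and Sections \ref{limit} and \ref{periodic} replace them by small radial periodic solutions.

That construction owes much to earlier work. Continuing a non-degenerate solution of a resonant equation by a contraction is the method of Bambusi and Paleari \cite{BP}. It gives a null set of frequencies, which is not enough for (iv). Sets of positive measure were obtained with Nash--Moser schemes, on an interval by Craig and Wayne \cite{CW} and by Berti and Bolle \cite{BB}, and on $\mathbb S^3$ by Silimbani \cite{Sil}. The last two papers are the closest to ours. From \cite{BB} we take two ideas: the time average of the potential belongs in the linear part, and two nearby time frequencies cannot both have a small divisor. We encode the second fact in the weights of a norm, and then no Nash--Moser iteration is needed. The cancellation \eqref{F} is familiar from Wick ordering \cite{Bou}, and contracting in a weak norm on a ball of a strong norm is a device usually attributed to Kato. No result of these papers is used in the proofs.

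We write $a\lesssim b$ for $a\le Cb$, and $|G|$ for the Lebesgue measure of a set $G$.

\section{Averaging periodic orbits and the case of the torus}\label{torus}
\begin{lem}\label{mix}
Let $G\subset\R$ be compact with $|G|>0$. Let $y_\eps\in\cH^{1,0}$ and $\tau_\eps>0$ depend continuously on $\eps\in G$. Suppose that, for some $c>0$,
\begin{equation*}
\phi_{\tau_\eps}y_\eps=y_\eps,\qquad \sup_{\eps,t}\|\phi_ty_\eps\|_{2,1}<\infty,\qquad |E(y_\eps)-E(y_{\eps'})|\ge c|\eps-\eps'|.
\end{equation*}
Then there is an invariant probability measure satisfying (i)--(iv).
\end{lem}
\begin{proof}
Let $\mu$ be the law of $\phi_{\theta\tau_\eps}y_\eps$, where $(\eps,\theta)$ is uniformly distributed on $G\times\R/\Z$. Applying $\phi_t$ replaces $\theta$ by $\theta+t/\tau_\eps$, so $\mu$ is invariant. It is carried by a bounded subset of $\cH^{2,1}$, which gives (i), (iii) and the upper bound in (ii). The map $\eps\mapsto E(y_\eps)$ has a Lipschitz inverse, so $\mu(E\in\Gamma)\le|\Gamma|/(c|G|)$ for every Borel set $\Gamma$. This is (iv). In particular $\mu(\{0\})=0$, which gives the lower bound in (ii).
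\end{proof}

\begin{proof}[Proof of Theorem \ref{main} on $\T^3$]
Here $m_0^2>0$. Let $G=[1,2]$, and let $y_\eps=[\eps,0]$ be constant in $x$. The corresponding solution $q_\eps(t)$ solves $\ddot q+m_0^2q+q^3=0$. It is periodic, with period
\begin{equation*}
\tau_\eps=4\int_0^1\Big((1-z^2)\big(m_0^2+\tfrac12\eps^2(1+z^2)\big)\Big)^{-1/2}dz.
\end{equation*}
Its energy is $|\T^3|(m_0^2\eps^2/2+\eps^4/4)$. This quantity bounds $q_\eps$ and $\dot q_\eps$, and its derivative is positive on $G$. Lemma \ref{mix} applies.
\end{proof}

\begin{rmq}
One can also use solutions which depend on $x$. On $(\R/2\pi\Z)^3$, fix $\xi\in\Z^3\setminus\{0\}$ and take $q_\eps(\sqrt{1+|b|^2}\,t+b\cdot x)$ with $b=\tau_\eps\xi/2\pi$. The energy is a smooth positive function of $\eps>0$ which tends to $0$ with $\eps$. Its derivative is therefore positive on some compact interval $G$.
\end{rmq}

\section{The resonant equation on balls and shells}\label{limit}
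After a scaling $u\mapsto\ell u(\ell t,\ell x)$, we may assume that $K=\{r_0<|x|<r_0+\pi\}$ with $r_0>0$, or that $K=\{|x|<\pi\}$, in which case we set $r_0=0$. In this section and the next, all functions of $x$ are radial. On such functions $A$ has the simple eigenvalues and normalized eigenfunctions
\begin{equation*}
\Lambda_j=j^2+m_0^2>0,\qquad \varphi_j(x)=\frac{\sin j(|x|-r_0)}{\sqrt2\,\pi|x|},\qquad j\ge1.
\end{equation*}
Set
\begin{equation*}
\gamma_j=\int_K\varphi_j^4dx=\frac1{\pi^3}\int_0^\pi\frac{\sin^4(j\rho)}{(r_0+\rho)^2}\,d\rho.
\end{equation*}
If $r_0>0$ then $\gamma_j$ has a positive limit, and if $r_0=0$ then $\gamma_j/j$ has a positive limit. Moreover $\Lambda_j=k^2\Lambda_n$, with $k$ an integer, implies $n\le j\le|k|(n^2+|m_0^2|)^{1/2}$. We can therefore fix $n$ so large that
\begin{equation}\label{gamma}
\gamma_j\le\tfrac32|k|\gamma_n\qquad\text{whenever }\Lambda_j=k^2\Lambda_n.
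\end{equation}

From now on the time frequencies $k,l,k_1,k_2,k_3$ are \emph{odd} integers. For $r\ge0$, let $X^r$ be the Banach space of functions
\begin{equation*}
U(s)=\sum_kU_ke^{iks},\qquad U_k=U_{-k}\in H^2\text{ real},\qquad |U|_r:=\sum_k|k|^r\|U_k\|_2<\infty.
\end{equation*}
The space $H^2$ is an algebra embedded in $L^\infty$, and $|k_1+k_2+k_3|\le3|k_1k_2k_3|$. Hence
\begin{equation}\label{alg}
|fgh|_r\lesssim|f|_r|g|_r|h|_r.
\end{equation}
We look for solutions $u(t)=\sqrt\eps\,U(\omega t)$, where $\omega=\sqrt{\Lambda_n+\eps}$. Equation \eqref{KG} becomes
\begin{equation}\label{modes}
(A-\omega^2k^2)U_k+\eps(U^3)_k=0\qquad\text{for all }k.
\end{equation}
Let $\Pi_k$ be the orthogonal projection onto $\ker(A-\Lambda_nk^2)$, which has dimension $0$ or $1$. Set $(TU)_k=k^{-2}\Pi_kU_k$. Then $|TU|_{r+2}\le|U|_r$, and $T$ is compact on $X^r$, being a norm limit of finite rank operators. The formal limit of \eqref{modes} as $\eps\to0$ is $U=T(U^3)$.

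\begin{prop}\label{res}
There is $\bar U\in\bigcap_rX^r$ such that $\bar U=T(\bar U^3)$, $\bar U(0)\ne0$, and the operator $Jh=h-3T(\bar U^2h)$ is invertible on every $X^r$.
\end{prop}
\begin{proof}
\textbf{Step 1: Existence.} Let $\cV$ be the Hilbert space of series $g=\sum g_ke^{iks}$ with real coefficients $g_k=g_{-k}=\Pi_kg_k$, normed by $\|g\|_\cV^2=\sum k^2\|g_k\|^2$. Integrals in $(s,x)$ are taken with respect to $ds\,dx/2\pi$ on $[0,2\pi]\times K$. Suppose that $g_k=0$ for $|k|<l$. We apply the Hausdorff--Young inequality in $s$ and Minkowski's inequality in $x$, then \eqref{gamma} and H\"older's inequality:
\begin{equation}\label{HY}
\|g\|_{L^4}^4\le\Big(\sum_k\|g_k\|_{L^4}^{4/3}\Big)^3\le3\gamma_n\|g\|_\cV^4\sum_{k\ge l}k^{-3}.
\end{equation}
Thus $\cV$ embeds compactly in $L^4$, and $M=\sup\|g\|_{L^4}^4/\|g\|_\cV^4$ is attained. The choice $g=\varphi_n\cos s$ gives $M\ge\frac32\gamma_n$. Normalize a maximizer $\bar U$ so that
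\begin{equation}\label{norm}
\|\bar U\|_\cV^2=\|\bar U\|_{L^4}^4=\frac1M\le\frac2{3\gamma_n}.
\end{equation}
Its Euler--Lagrange equation is $k^2\bar U_k=\Pi_k(\bar U^3)_k$, that is, $\bar U=T(\bar U^3)$.

\textbf{Step 2: Regularity.} The $\bar U_k$ with $k>0$ lie in distinct eigenspaces of $A$, so
\begin{equation*}
\sup_s\|\bar U(s)\|_m^2\lesssim\sum_k k^{2m}\|\bar U_k\|^2.
\end{equation*}
The case $m=1$ gives $\bar U^3\in L^2$, and the equation yields $\sum k^4\|\bar U_k\|^2<\infty$. The case $m=2$ now shows that $\bar U^3$ is bounded in $H^2$, and the equation yields $\sum k^4\|\bar U_k\|_2^2<\infty$. Hence $\bar U\in X^0$. By \eqref{alg} and the smoothing of $T$, it belongs to every $X^r$.

\textbf{Step 3: Non-degeneracy.} Consider on $\cV$ the quadratic form $Q(g)=\|g\|_\cV^2-3\int\bar U^2g^2$. The sum over odd $k\ge3$ satisfies
\begin{equation*}
\sum_{k\ge3}k^{-3}\le\frac1{27}+\frac1{125}+\frac12\int_5^\infty\frac{dz}{z^3}<\frac1{18}.
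\end{equation*}
If $g\ne0$ and $g_1=0$, then \eqref{HY} and \eqref{norm} give $\|\bar U\|_{L^4}^4\|g\|_{L^4}^4<\frac19\|g\|_\cV^4$, and so $Q(g)>0$. On the other hand $Q(\bar U)=-2/M<0$. Therefore $\bar U_1\ne0$, and $\bar U(0)\ne0$ because $\Pi_1\bar U(0)=2\bar U_1$.

Let $h\in X^r$ satisfy $Jh=0$. Then $h\in\cV$, and $h$ is $Q$-orthogonal to $\cV$. Since $\Pi_1$ has rank one, there is $c\in\R$ with $(h-c\bar U)_1=0$. Then $0\le Q(h-c\bar U)=c^2Q(\bar U)$. This forces $c=0$, and then $h=0$. The Fredholm alternative concludes the proof.
\end{proof}

\section{Periodic solutions on balls and shells}\label{periodic}
We use two parameters. First $N$ is chosen large, and we set $\eta=N^{-1/2}$. Then $\delta>0$ is chosen small in terms of $N$, and $\eps$ ranges over $[\delta,2\delta]$. The constants $c$, $C$ and those implied by $\lesssim$ depend only on $K$, $m_0^2$, $n$ and $\bar U$.

\subsection{The modified equation}
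Let $\cB=\{U:|U-\bar U|_7\le1\}$. For $U\in\cB$, let $V=3\sum_kU_k^2$ be the time average of $3U^2$. By inclusion-exclusion, $U^3-VU=F(U,U,U)$, where
\begin{equation}\label{F}
F(f,g,h)_k=\sum_{\substack{k_1+k_2+k_3=k\\ k_1,k_2,k_3\ne k}}f_{k_1}g_{k_2}h_{k_3}-3f_kg_kh_k.
\end{equation}
For every $k$ set
\begin{equation*}
W_k=\max(1,\delta^3|k|),\qquad \theta_k=\frac{\delta}{\eta W_k},\qquad d_k=\dist\big(\omega^2k^2,\spec(A+\eps V)\big).
\end{equation*}
For $|k|>N$ and real $f\in H^2$, define
\begin{equation*}
R_kf=\eps\,\mathrm{Re}\big[(A+\eps V-\omega^2k^2+i\zeta_k)^{-1}f\big],\qquad \zeta_k=\max(\theta_k-d_k,0).
\end{equation*}
Operator norms are taken on $H^2$. For small $\delta$, the norm $\|(A+\eps V)f\|$ is equivalent to $\|f\|_2$, uniformly in $U$ and $\eps$. By the spectral theorem, the resolvent above has norm $\lesssim1/(d_k+\zeta_k)=1/\max(d_k,\theta_k)$. Thus
\begin{equation}\label{R}
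\|R_k\|\lesssim\min(\delta/d_k,\ \eta W_k).
\end{equation}
We shall solve $U=S_\eps(U)$, where
\begin{equation*}
S_\eps(U)_k=\begin{cases}-\eps(A-\omega^2k^2)^{-1}(U^3)_k,&|k|\le N,\\ -R_kF(U,U,U)_k,&|k|>N.\end{cases}
\end{equation*}
The first line makes sense for small $\delta$ because $\spec A$ is discrete. A fixed point of $S_\eps$ solves \eqref{modes} as soon as the $\zeta_k$ vanish, that is, when
\begin{equation}\label{good}
d_k\ge\theta_k\qquad\text{for all }k>N.
\end{equation}

\subsection{Weighted estimates}
Let $G_0$ be the compact set of those $\eps\in[\delta,2\delta]$ for which
\begin{equation}\label{dio}
|\omega p-q|\ge\delta^2p^{-2}\qquad\text{for all }p\in\Z\setminus\{0\},\ q\in\Z.
\end{equation}
Each $p\ge1$ excludes $\lesssim1+\delta p$ intervals of length $\lesssim\delta^2p^{-3}$. Hence $|G_0|\ge\delta-C\delta^2$.

Given $\eps\in G_0$, call $k$ \emph{singular} if $\dist(\omega^2k^2,\spec A)\le1$. Set $w_k=W_k$ if $k$ is singular and $w_k=1$ otherwise, and define
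\begin{equation*}
|U|_{r,\eps}=\sum_k\frac{|k|^r}{w_k}\|U_k\|_2,\qquad r\in\{3,8\}.
\end{equation*}
Since $1\le w_k\le|k|$, we have
\begin{equation}\label{comp}
|U|_{r-1}\le|U|_{r,\eps}\le|U|_r.
\end{equation}

\begin{lem}\label{tri}
Let $\eps\in G_0$, $U\in\cB$ and $r\in\{3,8\}$. Then
\begin{equation*}
\sum_{|k|>N}\frac{|k|^r}{w_k}\|R_kF(f,g,h)_k\|_2\lesssim\eta\,|f|_{r,\eps}|g|_{r,\eps}|h|_{r,\eps}.
\end{equation*}
\end{lem}
\begin{proof}
We claim that
\begin{equation}\label{sep}
\|R_k\|\lesssim\eta w_k,\qquad\text{and}\qquad w_l\|R_k\|\lesssim\eta w_k(k-l)^2\quad\text{for }l\ne k.
\end{equation}
By the min-max principle, the $j$th eigenvalue of $A+\eps V$ is $\Lambda_j+O(\delta)$. So $d_k\ge\frac12$ when $k$ is not singular, and the first bound follows from \eqref{R}.

Put $p=k-l$. If $w_l\le p^2$, the second bound follows from the first. Otherwise $l$ is singular and $w_l=\delta^3|l|>p^2$. In that case $|k|\ge|l|/2$, and $|\omega^2l^2-j^2|\lesssim1$ for some $j$, so that
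\begin{equation*}
\dist(\omega l,\Z)\lesssim1/|l|<\delta^3p^{-2}.
\end{equation*}
By \eqref{dio} we get $\dist(\omega k,\Z)\ge\frac12\delta^2p^{-2}$. Hence, for every $j\ge1$,
\begin{equation*}
|\omega^2k^2-j^2|\gtrsim\frac{|l|\delta^2}{p^2}=\frac{w_l}{\delta p^2}\ge\frac1\delta.
\end{equation*}
The eigenvalues of $A+\eps V$ are $j^2+O(1)$, so $d_k\gtrsim w_l/(\delta p^2)$. Then \eqref{R} gives $w_l\|R_k\|\lesssim\delta^2p^2$, and \eqref{sep} is proved.

Now consider a term of the sum in \eqref{F}. By symmetry, assume that $|k_1|$ is the largest of the $|k_i|$. Since $k_1\ne k$, we may use \eqref{sep} with $l=k_1$:
\begin{equation*}
\frac{|k|^r}{w_k}\|R_k\|\lesssim\eta\frac{|k_1|^r}{w_{k_1}}(k_2+k_3)^2\lesssim\eta\frac{|k_1|^r}{w_{k_1}}k_2^2k_3^2\le\eta\prod_{i=1}^3\frac{|k_i|^r}{w_{k_i}}.
\end{equation*}
For the last term of \eqref{F}, we have $|k|^rw_k^{-1}\|R_k\|\lesssim\eta|k|^r\le\eta(|k|^r/w_k)^3$. Summing these bounds proves the lemma.
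\end{proof}

\begin{lem}\label{pert}
Set $P_\eps(U)=S_\eps(U)-T(U^3)$. For $\eps,\eps'\in G_0$ and $U,U'\in\cB$,
\begin{equation*}
|P_\eps(U)|_{8,\eps}\lesssim\eta|U|_{8,\eps}^3,\qquad |P_\eps(U)-P_{\eps'}(U')|_{3,\eps}\lesssim\eta D,
\end{equation*}
where $D=|U-U'|_{3,\eps}+|\eps-\eps'|/\delta$.
\end{lem}
\begin{proof}
For $|k|\le N$ we have
\begin{equation*}
P_\eps(U)_k=-\eps(A-\omega^2k^2)^{-1}(1-\Pi_k)(U^3)_k.
\end{equation*}
The operator acting on $(U^3)_k$ is smooth in $\eps$ near $0$ and vanishes at $0$. These modes therefore satisfy both estimates with $C_N\delta$ in place of $\eta$, and $C_N\delta\le\eta$ for small $\delta$.

The modes $|k|>N$ of $Tf$ contribute at most $N^{-1}|f|_{r-1}$ to the norm $|\cdot|_{r,\eps}$. By \eqref{alg} and \eqref{comp}, this suffices for $f=U^3$ and for $f=U^3-U'^3$.

It remains to treat $R_kF(U,U,U)_k$. Lemma \ref{tri} gives the first estimate. By trilinearity, it also bounds the contribution of $R_k[F(U,U,U)-F(U',U',U')]_k$ to the second. The last term is $(R_k-R_k')F(U',U',U')_k$, where primes refer to $(\eps',U')$. We have
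\begin{equation*}
\|\eps V-\eps'V'\|_2\lesssim\delta D,\qquad |\omega^2-\omega'^2|\le\delta D,
\end{equation*}
so the min-max principle gives $|\zeta_k-\zeta_k'|\le|d_k-d_k'|\lesssim\delta k^2D$. By the resolvent identity and $\delta/\theta_k\le\eta|k|$,
\begin{equation*}
\|R_k-R_k'\|\lesssim\frac{\delta D}{\theta_k}+\frac{\delta^2k^2D}{\theta_k^2}\lesssim\eta k^4D.
\end{equation*}
The last term thus contributes $\lesssim\eta D\,|U'^3-V'U'|_7\lesssim\eta D$.
\end{proof}

\subsection{The fixed point and the invariant measure}
\begin{proof}[Proof of Theorem \ref{main} on balls and shells]
\textbf{Step 1: Contraction.} Let $\eps\in G_0$. With $U=\bar U+h$, the equation $U=S_\eps(U)$ reads
\begin{equation*}
h=\Phi_\eps(h):=J^{-1}\big[T(3\bar Uh^2+h^3)+P_\eps(\bar U+h)\big].
\end{equation*}
We have $J^{-1}f=f+3T(\bar U^2J^{-1}f)$, and $J^{-1}$ is bounded on $X^{r-1}$ by Proposition \ref{res}. With \eqref{comp} this gives
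\begin{equation*}
|J^{-1}f|_{r,\eps}\le|f|_{r,\eps}+C|f|_{r-1}\lesssim|f|_{r,\eps}.
\end{equation*}
Let $\cB_\eps=\{h:|h|_{8,\eps}\le\sqrt\eta\}$. This set is complete for $|\cdot|_{3,\eps}$ by Fatou's lemma, and $\bar U+\cB_\eps\subset\cB$. For $h\in\cB_\eps$ and $h'\in\cB_{\eps'}$, Lemma \ref{pert}, \eqref{alg} and \eqref{comp} give
\begin{equation*}
|\Phi_\eps(h)|_{8,\eps}\lesssim\eta,\qquad |\Phi_\eps(h)-\Phi_{\eps'}(h')|_{3,\eps}\lesssim\sqrt\eta\,|h-h'|_{3,\eps}+\frac\eta\delta|\eps-\eps'|.
\end{equation*}
For large $N$, the map $\Phi_\eps$ is therefore a contraction of $\cB_\eps$. Let $h_\eps$ be its fixed point and $U_\eps=\bar U+h_\eps$. The same two inequalities yield
\begin{equation}\label{lip}
|U_\eps-\bar U|_7\lesssim\eta,\qquad|U_\eps-U_{\eps'}|_2\lesssim\frac\eta\delta|\eps-\eps'|\qquad\text{for }\eps,\eps'\in G_0.
\end{equation}

\textbf{Step 2: Selection of the frequencies.} Let $V_\eps$ be the time average of $3U_\eps^2$, and let $\Lambda_j(\eps)$ be the $j$th eigenvalue of $A+\eps V_\eps$. By \eqref{lip} and the min-max principle, $|\Lambda_j(\eps)-\Lambda_j(\eps')|\lesssim|\eps-\eps'|$. So for $k>N$, with $N$ large, the map
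\begin{equation*}
G_0\ni\eps\mapsto(\Lambda_n+\eps)k^2-\Lambda_j(\eps)
\end{equation*}
multiplies distances by at least $k^2/2$. The set where its modulus is less than $\theta_k$ has measure at most $4\theta_k/k^2$. This set is empty unless $|j-\omega k|\lesssim1$ for some $\eps\in[\delta,2\delta]$, which leaves $\lesssim1+\delta k$ values of $j$. Let $G$ be the compact subset of $G_0$ on which $U_\eps$ satisfies \eqref{good}. Then
\begin{equation*}
|G_0\setminus G|\lesssim\frac\delta\eta\sum_{k>N}\frac{1+\delta k}{k^2W_k}\lesssim\frac\delta\eta\Big(\frac1N+\delta\log\frac1\delta\Big)\lesssim\eta\delta.
\end{equation*}
Hence $|G|\ge\delta/2$.

\textbf{Step 3: Variation of the energy.} For $\eps\in G$, the function $\sqrt\eps\,U_\eps(\omega t)$ solves \eqref{KG} and has period $\tau_\eps=2\pi/\omega$. It is bounded in $C^2(\R;H^2)$, uniformly in $\eps$. It is even in $t$, so its initial datum is $y_\eps=[\sqrt\eps\,U_\eps(0),0]$, which is continuous in $\eps$. Moreover
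\begin{equation*}
E(y_\eps)=\eps g(\eps),\qquad g(\eps)=\frac12\|U_\eps(0)\|_1^2+\frac\eps4\int_KU_\eps(0)^4dx.
\end{equation*}
By \eqref{lip} and $\bar U(0)\ne0$, we have $g\ge c>0$, and $g$ has Lipschitz constant $\lesssim1+\eta/\delta$. Therefore
\begin{equation*}
|E(y_\eps)-E(y_{\eps'})|\ge(c-C\delta-C\eta)|\eps-\eps'|\ge\frac c2|\eps-\eps'|.
\end{equation*}
Lemma \ref{mix} completes the proof.
\end{proof}

\section{General domains and the atom at zero}\label{gap}
The proof of \eqref{sep} uses that the radial eigenvalues are $j^2+O(1)$. We have no substitute for this on a general domain. We now explain why we cannot refer to \cite{Sy} for that case. Numbers refer to the arXiv version.

The measure $\mu$ of \cite{Sy} is a weak limit, as $\alpha\to0$, of stationary measures $\mu_\alpha$ of
\begin{equation*}
\partial_t^2u+Au+u^3=-\alpha A\partial_tu+\sqrt\alpha\sum_ja_je_j\dot\beta_j,
\end{equation*}
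where the $\beta_j$ are independent Brownian motions. Two passages bear on $\mu(\{0\})$.
\begin{enumerate}
\item Theorem 7.1 there shows that the mean dissipation under $\mu_\alpha$ equals $\frac12\sum a_j^2$. The dissipation contains $\|\partial_tu\|_1^2$, and no stronger norm of $\partial_tu$ is controlled. In the proof of Theorem 8.1, this identity passes to the limit only as an upper bound.
\item The last step in the proof of Theorem 9.1 argues that $\mu_\alpha$ gives no mass to $\{u=0\}$ for each $\alpha>0$. A weak limit does not inherit this property without a bound near $0$ that is uniform in $\alpha$. The projected equation displayed in that step omits the factor $\sqrt\alpha$. With this factor, the $j$th velocity mode has quadratic variation $\alpha a_j^2t$, while its drift is only shown to be $O(1)$. The resulting bound on its density is $O(1/\alpha)$.
\end{enumerate}

The next example shows that moment bounds and energy balance do not prevent a sequence of measures from collapsing to $\delta_0$. Identity \eqref{balance} is the Galerkin version of the relation that It\^o's formula gives for $\mu_\alpha$; compare \cite[Proposition 9.2]{Sy}.

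\begin{prop}
Let $K$ be $\T^3$ or any smooth bounded domain. Let $a_j\ne0$ with $\sum a_j^2<\infty$, and set
\begin{equation*}
\kappa_j=m_0^2+\lambda_j,\qquad b_N=\frac12\sum_{j\le N}a_j^2,\qquad \vartheta_N=b_N\Big/\sum_{j\le N}\kappa_j.
\end{equation*}
Let $\nu_N$ be the probability measure proportional to $e^{-E/\vartheta_N}du\,dv$ on $\mathrm{span}(e_0,\dots,e_N)^2$. For every $\Psi\in C^2(\R)$ with $\Psi'$ and $\Psi''$ bounded,
\begin{equation}\label{balance}
\int\Big[\Psi'(E)\big(b_N-\|v\|_1^2\big)+\frac12\Psi''(E)\sum_{j\le N}a_j^2(v,e_j)^2\Big]d\nu_N=0.
\end{equation}
Moreover $\nu_N(\{0\})=0$, $\sup_N\int\|y\|_{2,1}^2d\nu_N<\infty$, and $\int e^{\sigma E}d\nu_N\to1$ for every $\sigma>0$. In particular $\nu_N\to\delta_0$ weakly on $\cH^{1,0}$.
\end{prop}
\begin{proof}
Let $u_j,v_j$ be the coordinates in the basis $(e_j)$. The integrand in \eqref{balance} is
\begin{equation*}
\sum_{j\le N}\Big(\frac{a_j^2}2\partial_{v_j}^2-\kappa_jv_j\partial_{v_j}\Big)\Psi(E).
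\end{equation*}
By symmetry, $I=\int v_j\partial_{v_j}\Psi(E)\,d\nu_N$ does not depend on $j$. An integration by parts gives $\int\partial_{v_j}^2\Psi(E)\,d\nu_N=I/\vartheta_N$. Then \eqref{balance} follows from the choice of $\vartheta_N$.

In the same way, $\int u_j\partial_{u_j}E\,d\nu_N=\int v_j^2\,d\nu_N=\vartheta_N$. Summing over $j$, first without weights and then with the weights $\kappa_j$, we get
\begin{equation*}
\int E\,d\nu_N\le(N+1)\vartheta_N,\qquad\int\big[\|y\|_{2,1}^2+(Au,u^3)\big]d\nu_N=2b_N.
\end{equation*}
Here $(N+1)\vartheta_N\to0$ because $\kappa_j\to\infty$. Since $(Au,u^3)\ge-4|m_0^2|E$, the bound in $\cH^{2,1}$ follows. Finally, the bound on the mean energy holds at every temperature. Integrating it with respect to the inverse temperature gives, for large $N$,
\begin{equation*}
1\le\int e^{\sigma E}d\nu_N\le(1-\sigma\vartheta_N)^{-N-1}\longrightarrow1.\qedhere
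\end{equation*}
\end{proof}

\begin{rmq}
This does not show that the measure of \cite{Sy} is $\delta_0$, nor that the theorem stated there is false. It shows that a further argument is needed. In \cite{Kuk,KS,Shi} that argument comes from a second conservation law. F\"oldes and Sy likewise assume a second coercive conservation law in order to obtain a non-trivial limit \cite[Theorem 1.1]{FS}. For passive scalars advected by a relaxation enhancing flow, the analogous limit is indeed $\delta_0$ \cite{BCG}.
\end{rmq}

\end{document}
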